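\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\dO}{\mathrm{d}_{\Omega}}
\newcommand{\dD}{\mathrm{d}_{\D}}
\newcommand{\lO}{\lambda_{\Omega}}
\newcommand{\PO}{P_{\Omega}}
\newcommand{\GO}{G_{\Omega}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{problem}[theorem]{Problem}

\title[The optimal error term]{The optimal error term in the boundary Ahlfors--Schwarz lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the best possible error term in the boundary Ahlfors--Schwarz lemma for every hyperbolic Riemann surface and every sequence in it. It is a Poincar\'e series, and it comes from an exact formula for the defect in Ahlfors' inequality. The error terms $e^{-4d}$ and $e^{-2d}$ of Bracci, Kraus and Roth turn out to be the two extreme cases. We characterize the surfaces on which the first is sharp, prove that the second is valid only at isolated boundary points, and show that all intermediate exponents occur.
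\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a hyperbolic domain in $\hat\C$, with hyperbolic metric $\lO(z)\,|dz|$ of curvature $-4$ and hyperbolic distance $\dO$. Bracci, Kraus and Roth \cite[Theorem 2.1]{BKR2}, building on their work on the unit disk $\D$ in \cite{BKR1}, proved the following invariant form of the Burns--Krantz theorem \cite{BK}. If a conformal pseudometric $\lambda(z)\,|dz|$ on $\Omega$ has curvature $\le-4$, and if
\begin{equation}\label{eq:bkr}
\frac{\lambda(z_n)}{\lO(z_n)}=1+o\big(e^{-4\dO(z_n,q)}\big)
\end{equation}
for some $q\in\Omega$ and some sequence $z_n\to p\in\partial\Omega$, then $\lambda=\lO$. For pullbacks under holomorphic maps this also follows from an inequality of Beardon and Minda \cite[Corollary 11.3]{BM}.

The error term in \eqref{eq:bkr} is sharp along a suitable sequence if $p$ is accessible and lies in an isolated nondegenerate component of $\hat\C\setminus\Omega$ \cite[Theorem 2.2]{BKR2}. If $p$ is an isolated boundary point, the exponent $4$ can be lowered to $2$ \cite[Theorem 2.3]{BKR2}. What happens at all other boundary points is asked in \cite[Section 5.1]{BKR2}.

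We answer this question with no assumption on the domain, the boundary point or the sequence. The quantity $e^{-4\dO(z,q)}$ records only the shortest geodesic from $q$ to $z$. The optimal error term is the corresponding sum over \emph{all} geodesics from $q$ to $z$ (Theorem \ref{thm:main}).

Section \ref{sec:results} contains the statements, Section \ref{sec:prelims} the background material, and Section \ref{sec:proofs} the proofs. A question left open is discussed in Section \ref{sec:questions}.

\section{Results}\label{sec:results}

Unless stated otherwise, $\Omega$ is any hyperbolic Riemann surface, that is, there is a universal covering $\Pi:\D\to\Omega$. Its group of deck transformations is denoted by $\Gamma$. By Ahlfors' lemma \cite{A38}, a conformal pseudometric with curvature $\le-4$ satisfies $\lambda\le\lO$, and by Heins \cite{H} equality at one point implies $\lambda=\lO$.

Fix $q\in\Omega$, take $\Pi(0)=q$, and define
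\begin{equation}\label{eq:P}
\PO(z,q):=\sum_{w\in\Pi^{-1}(z)}(1-|w|^2)^2=\sum_{\sigma}\frac{1}{\cosh^4\ell(\sigma)}\,.
\end{equation}
Here $\sigma$ runs through the geodesic arcs from $q$ to $z$, one in each homotopy class, and $\ell(\sigma)$ is the hyperbolic length. We shall see that
\begin{equation}\label{eq:range}
e^{-4\dO(z,q)}\le \PO(z,q)\le C_q\,e^{-2\dO(z,q)}\qquad(z\in\Omega).
\end{equation}
We write $A\asymp B$ if $A/B$ lies between two positive constants independent of $z$.

\begin{theorem}[The boundary Ahlfors--Schwarz lemma with optimal error term]\label{thm:main}
Let $\Omega$ be a hyperbolic Riemann surface and $q\in\Omega$.
\begin{itemize}
\item[(a)] Let $\lambda(z)\,|dz|$ be a conformal pseudometric on $\Omega$ with curvature $\le-4$. If
\[
\frac{\lambda(z_n)}{\lO(z_n)}=1+o\big(\PO(z_n,q)\big)
\]
for some sequence $\{z_n\}$ in $\Omega$, then $\lambda=\lO$.
\item[(b)] For every $t>0$,
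\[
\lambda_t:=\frac{\lO}{\sqrt{1+t\PO(\cdot,q)}}
\]
is a smooth complete conformal metric, and on all of $\Omega$
\[
-4-16t\PO(\cdot,q)\le\kappa_{\lambda_t}<-4,\qquad 1-\frac{\lambda_t}{\lO}\asymp\PO(\cdot,q).
\]
\end{itemize}
Consequently, for any points $z_n\in\Omega$ and numbers $\eps_n>0$, the condition $\lambda(z_n)/\lO(z_n)=1+o(\eps_n)$ forces $\lambda=\lO$ for all pseudometrics with curvature $\le-4$ if and only if
\[
\liminf_{n\to\infty}\frac{\eps_n}{\PO(z_n,q)}<\infty .
\]
\end{theorem}

Part (a) contains Theorems 2.1 and 2.3 of \cite{BKR2}, by \eqref{eq:range} and Theorem \ref{thm:two}\,(a) below. We deduce it from an identity. Put
\[
g(w):=\frac{1+|w|^2}{1-|w|^2}\log\frac1{|w|}-1,\qquad \GO(z,q):=\sum_{w\in\Pi^{-1}(z)}g(w).
\]
If $\lambda\not\equiv0$ has curvature $\le-4$ and $u=\log(\lO/\lambda)$, let
\begin{equation}\label{eq:mu}
\mu_\lambda:=\big(\Delta\log\lambda-4\lambda^2\,dx\,dy\big)+4\big(e^{-2u}-1+2u\big)\lO^2\,dx\,dy,
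\end{equation}
where $\Delta$ is taken in the sense of distributions. Both summands are nonnegative measures on $\Omega$ (see Section \ref{sec:prelims}), and the second one vanishes only if $\lambda=\lO$.

\begin{theorem}[Ahlfors' lemma with exact remainder]\label{thm:formula}
Let $\lambda\not\equiv0$ be a conformal pseudometric on $\Omega$ with curvature $\le-4$. Then
\begin{equation}\label{eq:formula}
\log\frac{\lO(z)}{\lambda(z)}=\frac1{2\pi}\int_\Omega \GO(z,\zeta)\,d\mu_\lambda(\zeta)\qquad(z\in\Omega).
\end{equation}
In particular, for all $z,q\in\Omega$,
\begin{equation}\label{eq:hopf}
\log\frac{\lO(z)}{\lambda(z)}\ge\frac{\PO(z,q)}{24\pi}\int_\Omega e^{-4\dO(\zeta,q)}\,d\mu_\lambda(\zeta).
\end{equation}
The absolute constant $1/(24\pi)$ is best possible.
\end{theorem}

\begin{remark}[Earlier work]
The series \eqref{eq:P} is classical; Ahlfors \cite{A64} estimated it by the maximum principle. The function $\GO/2\pi$ is the well--known resolvent kernel of $8-\lO^{-2}\Delta$, see Fay \cite{F}. It is a standard tool in the perturbation theory of hyperbolic metrics, see e.g.\ Wolpert \cite{W}. Comparing $\log(\lO/\lambda)$ with a solution of the linearized curvature equation is the method of \cite{BKR2}, where a radial solution is used near a puncture. That the Green function is the right object for such a comparison is suggested by Agmon's theory of positive solutions of minimal growth \cite{Ag2}.
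\end{remark}

The error term can be described without the covering map, and it remains optimal for holomorphic maps.

\begin{theorem}[Sharpness for holomorphic maps]\label{thm:maps}
\mbox{}
\begin{itemize}
\item[(a)] On every hyperbolic Riemann surface,
\[
\frac{\lambda_{\Omega\setminus\{q\}}(z)}{\lO(z)}-1\asymp\PO(z,q)\qquad\text{for }\dO(z,q)\ge1.
\]
\item[(b)] Let $\Omega\subset\hat\C$ be a domain omitting at least four points, and let $p\in\partial\Omega$. Then there are a hyperbolic domain $\Omega'$, a holomorphic map $f:\Omega\to\Omega'$ and a neighborhood $U$ of $p$ such that
\[
1-\frac{\lambda_{\Omega'}(f(z))\,|f'(z)|}{\lO(z)}\asymp\PO(z,q)\qquad(z\in U\cap\Omega).
\]
If $\Omega$ is not simply connected, $f$ can be taken to be an inclusion.
\end{itemize}
\end{theorem}

\begin{remark}
The thrice punctured sphere has to be excluded in (b). By Picard's theorem and the Riemann--Hurwitz formula, every nonconstant holomorphic map from it into a hyperbolic domain is a M\"obius transformation onto that domain.
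\end{remark}

By Theorem \ref{thm:main}, questions of sharpness are questions about the size of $\PO$. The next two theorems deal with the two ends of the range \eqref{eq:range}. A sequence is called \emph{divergent} if it leaves every compact subset of $\Omega$. We denote by $\iota(z)\in(0,\infty]$ the length of a shortest noncontractible loop based at $z$, which is twice the injectivity radius.

\begin{theorem}[The exponent $4$]\label{thm:four}
\mbox{}
\begin{itemize}
\item[(a)] There is a divergent sequence with $\PO(z_n,q)=O(e^{-4\dO(z_n,q)})$ if and only if
\begin{equation}\label{eq:xi}
\sum_{\gamma\in\Gamma}|\gamma'(\xi)|^2<\infty
\end{equation}
for some $\xi\in\partial\D$. Condition \eqref{eq:xi} holds if $\Pi$ is injective on a horodisk at $\xi$.
\item[(b)] For every $R>0$ there is $\delta=\delta(R)>0$ with the following property. If $V\subseteq\Omega$ is open, its boundary in $\Omega$ is compact (possibly empty), and $\iota\le R$ on $V$, then for some $c>0$
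\[
\PO(z,q)\ge c\,e^{-(4-\delta)\dO(z,q)}\qquad(z\in V).
\]
\end{itemize}
\end{theorem}

Thus \eqref{eq:xi} characterizes the surfaces on which $o$ cannot be replaced by $O$ in \eqref{eq:bkr} for some divergent sequence.

\begin{remark}
Let $\Omega$ be $\C\setminus(\Z+i\Z)$, or $\D$ minus one orbit of a cocompact Fuchsian group. Then $\iota$ is continuous, invariant under the respective group, and tends to $0$ at the punctures, so it is bounded. Hence the exponent $4$ in \eqref{eq:bkr} can be lowered for all sequences at once. In the second case every point of $\partial\D$ is accessible and belongs to a nondegenerate component of the complement. So sharpness in the sense of \cite[Theorem 2.2]{BKR2} can fail if the component is not isolated.
\end{remark}

\begin{theorem}[The exponent $2$]\label{thm:two}
Let $\Omega\subset\hat\C$ be a hyperbolic domain and $p\in\partial\Omega$.
\begin{itemize}
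\item[(a)] If $p$ is isolated, then $\PO(z,q)\asymp e^{-2\dO(z,q)}$ near $p$.
\item[(b)] If $p$ is not isolated, then $\PO(z,q)=o(e^{-2\dO(z,q)})$ as $z\to p$. Moreover, $\PO(z_n,q)=O(e^{-\sqrt8\,\dO(z_n,q)})$ for some sequence $z_n\to p$.
\end{itemize}
\end{theorem}

At a nonisolated boundary point, therefore, the exponent $2$ gives rigidity along no sequence, and no exponent below $\sqrt8$ gives rigidity along all sequences. Every $s\in(2,4]$ is the exact exponent along some sequence tending to such a point, see Example \ref{exa}.

\section{Preliminaries}\label{sec:prelims}

As in \cite{BKR2}, the density $\lambda$ of a conformal pseudometric is continuous, nonnegative, and $C^2$ on $\{\lambda>0\}$, where its curvature is $\kappa_\lambda=-\lambda^{-2}\Delta\log\lambda$. Suppose $\kappa_\lambda\le-4$ and $\lambda\not\equiv0$. Then $\log\lambda$ is subharmonic in local coordinates. The measure $\Delta\log\lambda$ dominates $4\lambda^2\,dx\,dy$ on $\{\lambda>0\}$ by assumption, and trivially on $\{\lambda=0\}$. Hence both summands in \eqref{eq:mu} are nonnegative. They do not depend on the coordinate.

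We write $\Delta_\Omega=\lO^{-2}\Delta$ and $dA_\Omega=\lO^2\,dx\,dy$, and we measure gradients in the hyperbolic metric. If $v\ge0$ is $C^2$, direct differentiation shows that $\lambda=\lO/\sqrt{1+v}$ has curvature
\begin{equation}\label{eq:curv}
\kappa_\lambda=-4-\frac{8v-\Delta_\Omega v}{2}-\frac{|\nabla v|^2}{2(1+v)}\,.
\end{equation}
For $\rho(w):=1-|w|^2=\cosh^{-2}\dD(0,w)$ we have
\begin{equation}\label{eq:powers}
\Delta_\D\,\rho^k=4k(k-1)\rho^k-4k^2\rho^{k+1}.
\end{equation}

\begin{lemma}\label{lem:P}
The function $\PO$ is symmetric, and $P:=\PO(\cdot,q)$ has the following properties.
\begin{itemize}
\item[(a)] $P(z')\le e^{4\dO(z,z')}P(z)$ for all $z,z'\in\Omega$.
\item[(b)] \eqref{eq:range} holds with $C_q=4e^{2r}\coth^2r$ for every finite $r\in(0,\iota(q)/2]$.
\item[(c)] $P$ is smooth, $|\nabla P|\le4P$ and $0<8P-\Delta_\Omega P\le16P$.
\item[(d)] $\int_\Omega P\,dA_\Omega=\pi$.
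\end{itemize}
\end{lemma}

\begin{proof}
Symmetry, (a) and the lower bound in \eqref{eq:range} follow termwise from the second sum in \eqref{eq:P}.

For the upper bound use a covering with $\Pi(0)=z$. The hyperbolic disks of radius $r$ about the points $a\in\Pi^{-1}(q)$ are disjoint and have Euclidean radius at least $(1-|a|^2)\tanh r$. They lie in the set $\{\rho\le4e^{2r-2\dO(z,q)}\}$, whose Euclidean area is at most $4\pi e^{2r-2\dO(z,q)}$. Comparing areas gives (b).

If $\Pi(0)=q$, then
\begin{equation}\label{eq:S}
P(\Pi(w))=\sum_{\gamma\in\Gamma}\rho(\gamma(w))^2=\rho(w)^2S(w),\qquad S(w):=\sum_{\gamma\in\Gamma}|\gamma'(w)|^2 .
\end{equation}
The termwise form of (a) shows that the convergence is locally uniform. By Cauchy's estimates we may differentiate term by term. Now (c) follows from (a) and from $8\rho^2-\Delta_\D\rho^2=16\rho^3$. Finally, the integral in (d) equals $\int_\D\rho^2\,dA_\D=\pi$.
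\end{proof}

Expanding the logarithm gives
\[
g=\sum_{k\ge2}\frac{k-1}{2k(k+1)}\,\rho^k .
\]
By \eqref{eq:powers}, both $g$ (away from $0$) and $\varphi:=2/\rho-1$ solve $\Delta_\D v=8v$. The expansion also shows that, with an absolute constant $C_0$,
\begin{equation}\label{eq:GP}
\GO\ge\frac{\PO}{12}\ \text{ everywhere},\qquad \GO(z,q)\le C_0\PO(z,q)\ \text{ if }\dO(z,q)\ge1 .
\end{equation}
Like $\PO$, the function $\GO$ is symmetric. The series for $\GO(\cdot,q)$ converges locally uniformly on $\Omega\setminus\{q\}$. Its sum is therefore a weak, and hence smooth, solution of $\Delta_\Omega v=8v$ there.

\begin{lemma}\label{lem:max}
Let $V\subseteq\Omega$ be open, and let $h$ be continuous on its closure in $\Omega$ and $C^2$ with $\Delta_\Omega h\ge8h$ in $V$. Suppose that $h\le0$ on the boundary of $V$ in $\Omega$, and that $\limsup h\le0$ along divergent sequences in $V$. Then $h\le0$.
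\end{lemma}

\begin{proof}
Otherwise $h$ has a positive maximum in $V$, at which $0\ge\Delta_\Omega h\ge8h>0$.
\end{proof}

We use three more standard facts. First, if $\Omega\subseteq\Omega'$ contains the open $\mathrm d_{\Omega'}$--ball of radius $R$ about $z$, then
\begin{equation}\label{eq:coth}
\lO(z)\le\lambda_{\Omega'}(z)\coth R .
\end{equation}
This is the Schwarz--Pick lemma for the restriction to $\{|w|<\tanh R\}$ of a covering $\D\to\Omega'$ that sends $0$ to $z$.

Second, for a hyperbolic or parabolic automorphism $\tau$ of $\D$ put
\[
j_\tau(w):=\log\sinh\dD(w,\tau(w)).
\]
Up to an additive constant, $j_\tau(w)$ equals $\log\cosh(2\dD(w,A))$ if $\tau$ is hyperbolic with axis $A$, and $\log(|\xi-w|^2/\rho(w))$ if $\tau$ is parabolic with fixed point $\xi$ \cite[Theorem 7.35.1]{B}. Hence
\begin{equation}\label{eq:j}
|\nabla j_\tau|\le2,\qquad\nabla j_{\tau^k}=\nabla j_\tau\quad(k\ne0).
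\end{equation}

Third, we need the thick--thin decomposition \cite[Chapter D]{BP}. There is an absolute constant $\eps_0>0$ such that every component $T$ of $\{\iota<\eps_0\}$ is either a relatively compact annulus or a cusp, that is, the quotient of a horodisk by a parabolic cyclic group. The boundary of $T$ in $\Omega$ consists of at most two closed curves of length $\le1$. A compact set meets only finitely many of these \emph{thin components}. If $\Omega\subset\hat\C$, the cusps correspond to the isolated points of $\partial\Omega$ and are punctured neighborhoods of them.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:formula}}

Let $u=\log(\lO/\lambda)\ge0$. Since $\Delta\log\lO=4\lO^2$, definition \eqref{eq:mu} says that
\[
\mu_\lambda=8u\,dA_\Omega-\Delta u .
\]
We first prove \eqref{eq:formula} for $\Omega=\D$ and $z=0$. For $0<R<1$ let $g_R:=g-g(R)\varphi/\varphi(R)$ on $|w|\le R$ and $g_R:=0$ elsewhere. Since $g/\varphi$ decreases to $0$ as $|w|\uparrow1$, we have $0\le g_R\uparrow g$ as $R\uparrow1$. Let $m_v(R)$ be the mean of $v$ over $|w|=R$. For smooth $v$,
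\begin{equation}\label{eq:green}
v(0)=\frac{m_v(R)}{\varphi(R)}+\frac1{2\pi}\int g_R\,(8v\,dA_\D-\Delta v).
\end{equation}
Indeed, Green's identity gives this formula with some constant factor in front of $m_v(R)$, and the choice $v=\varphi$ determines the factor.

Formula \eqref{eq:green} also holds for $v=u$. To see this, apply it to $u_k=\log\lambda_\D-s_k$, where the $s_k$ are mollifications decreasing to the subharmonic function $\log\lambda$. Then $u_k(0)$, $m_{u_k}(R)$ and $\int g_Ru_k\,dA_\D$ increase to the corresponding quantities for $u$. The last two limits are finite, since $m_u(r)$ is finite and is $O(\log(1/r))$ as $r\to0$.

For the remaining term, write $g_R=\log^+(R/|w|)+b$, where $b$ is continuous with compact support. By weak convergence of measures, $\int b\,\Delta u_k\to\int b\,\Delta u$. The logarithmic parts converge by Jensen's formula
\[
\frac1{2\pi}\int\log^+\frac R{|w|}\,\Delta v=m_v(R)-v(0),
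\]
which is valid for $v=u_k$ and for $v=u$. Therefore
\[
u(0)=\frac{m_u(R)}{\varphi(R)}+\frac1{2\pi}\int g_R\,d\mu_\lambda ,
\]
where both sides may be $+\infty$.

The means of $\log\lambda$ increase with $R$, so $0\le m_u(R)\le C-\log(1-R^2)$ for $R\ge1/2$. Since $\varphi(R)\ge1/(1-R^2)$, the boundary term tends to $0$ as $R\to1$. Monotone convergence gives $u(0)=\frac1{2\pi}\int g\,d\mu_\lambda$.

In the general case choose $\Pi$ with $\Pi(0)=z$. The measure $\mu_{\Pi^*\lambda}$ is the lift of $\mu_\lambda$, so
\[
2\pi u(z)=\int_\D g\,d\mu_{\Pi^*\lambda}=\int_\Omega\sum_{w\in\Pi^{-1}(\zeta)}g(w)\,d\mu_\lambda(\zeta).
\]
This is \eqref{eq:formula}. By \eqref{eq:GP} and Lemma \ref{lem:P}\,(a) we have $12\,\GO(z,\zeta)\ge\PO(z,q)e^{-4\dO(\zeta,q)}$, which gives \eqref{eq:hopf}.

To test the constant, take $\Omega=\D$, $q=0$ and $\lambda(z)=\beta|z|^{\beta-1}/(1-|z|^{2\beta})$ with $\beta>1$. This pseudometric has curvature $-4$, and $\mu_\lambda(\{0\})=2\pi(\beta-1)$. For $|z|=e^{-t}$,
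\[
\frac{u(z)}{P_\D(z,0)}=\frac{1}{(1-e^{-2t})^2}\log\frac{\sinh\beta t}{\beta\sinh t}\longrightarrow\frac{\beta^2-1}{24}\qquad(t\to0).
\]
So any constant that may replace $1/(24\pi)$ in \eqref{eq:hopf} is at most $(\beta+1)/(48\pi)$. Now let $\beta\to1$. \qed

\subsection{Proof of Theorem \ref{thm:main}}

Let $\lambda\ne\lO$ have curvature $\le-4$. Since $\PO(\cdot,q)$ is bounded, \eqref{eq:hopf} yields $c>0$ with
\begin{equation}\label{eq:lower}
1-\frac{\lambda(z)}{\lO(z)}\ge c\,\PO(z,q)\qquad(z\in\Omega);
\end{equation}
for $\lambda\equiv0$ this is trivial. Part (a) follows. Part (b) follows from \eqref{eq:curv} with $v=t\PO(\cdot,q)$, Lemma \ref{lem:P}\,(c), and the boundedness of $v$.

If some $\lambda\ne\lO$ satisfies $\lambda(z_n)/\lO(z_n)=1+o(\eps_n)$, then $\eps_n/\PO(z_n,q)\to\infty$ by \eqref{eq:lower}. Conversely, if this quotient tends to $\infty$, then $\lambda_1$ from (b) is such a metric. \qed

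\subsection{Proof of Theorem \ref{thm:maps}}

(a) Put $y:=2\log(\lambda_{\Omega\setminus\{q\}}/\lO)>0$. Then $y\to\infty$ at $q$, and $y\le2\log\coth\dO(\cdot,q)$ by \eqref{eq:coth}. Moreover,
\[
\Delta_\Omega y=8(e^y-1)\ge8y .
\]
Apply Lemma \ref{lem:max} to $y-C\PO(\cdot,q)$ on $\{\dO(\cdot,q)>1\}$ with $C$ large. This gives $y\le C\PO(\cdot,q)$ for $\dO(\cdot,q)\ge1$.

For the reverse inequality, note that $v:=1-e^{-y}$ satisfies $\Delta_\Omega v\le e^{-y}\Delta_\Omega y=8v$. Let $\chi$ be smooth, concave and nondecreasing on $[0,1]$, with $\chi(s)=s$ near $0$ and $\chi$ constant near $1$. Then $\chi(v)$ extends smoothly across $q$, and
\[
\Delta_\Omega\chi(v)\le8v\chi'(v)\le8\chi(v).
\]
By \eqref{eq:curv} we may apply \eqref{eq:lower} to $\lO/\sqrt{1+\chi(v)}$. We obtain $c\PO(\cdot,q)\le\chi(v)\le v\le y$. As $y$ is bounded for $\dO(\cdot,q)\ge1$, assertion (a) follows.

(b) If $\Omega$ is simply connected, take $f=\psi^2$, where $\psi:\Omega\to\D$ is conformal and $\psi(q)=0$. The left side in (b) is then $(1-|\psi|)^2/(1+|\psi|^2)$, and $\PO(\cdot,q)=(1-|\psi|^2)^2$.

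Otherwise $E:=\hat\C\setminus\Omega$ is disconnected. If $p$ is isolated in $E$, let $E_1\subset E$ consist of $p$ and two further points, and let $U$ be a disk about $p$ with $\overline U\cap E=\{p\}$. If $p$ is not isolated, split $E$ into disjoint nonempty compact sets $E_1\ni p$ and $E_2$; then $E_1$ is infinite. In this case let $U\supset E_1$ be open with $\overline U\cap E_2=\emptyset$.

In both cases $\Omega':=\hat\C\setminus E_1$ is a hyperbolic domain strictly containing $\Omega$, the set $\partial U$ is a compact subset of $\Omega$, and $U\cap\Omega=U\cap\Omega'$. The lower bound in (b) for the inclusion $\Omega\to\Omega'$ is \eqref{eq:lower}.

For the upper bound put $h:=\lO^2/\lambda_{\Omega'}^2-1$. Since $\lambda_{\Omega'}$ has curvature $-4$, formula \eqref{eq:curv} shows that $\Delta_\Omega h\ge8h$. For $z\in U\cap\Omega$, the $\mathrm d_{\Omega'}$--ball about $z$ of radius $R(z):=\mathrm d_{\Omega'}(z,\partial U)$ lies in $U\cap\Omega'\subset\Omega$. Hence $h(z)\le\sinh^{-2}R(z)$ by \eqref{eq:coth}. A sequence in $U\cap\Omega$ that diverges in $\Omega$ accumulates only on $E_1$, so $R\to\infty$ and $h\to0$ along it. Lemma \ref{lem:max} now gives $h\le C\PO(\cdot,q)$ on $U\cap\Omega$. Since $1-\lambda_{\Omega'}/\lO\le h$, the proof is complete. \qed

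\subsection{Proof of Theorem \ref{thm:four}}

(a) We use \eqref{eq:S}. Let $\{z_n\}$ be a sequence as in the statement, and let $w_n\in\Pi^{-1}(z_n)$ have least modulus. Then $|w_n|\to1$, and $S(w_n)=\PO(z_n,q)\cosh^4\dO(z_n,q)$ is bounded. By Fatou's lemma, \eqref{eq:xi} holds at every limit point $\xi$ of $\{w_n\}$.

Conversely, assume \eqref{eq:xi}. For $|a|<1$ and $0<r<1$ we have $|1-\bar a\xi|\le2|1-\bar ar\xi|$. Hence $|\gamma'(r\xi)|\le4|\gamma'(\xi)|$ for all $\gamma\in\Gamma$, and
\begin{equation}\label{eq:ray}
\PO(\Pi(r\xi),q)\le16S(\xi)(1-r^2)^2\le\frac{16S(\xi)}{\cosh^4\dO(\Pi(r\xi),q)}\,.
\end{equation}
The first inequality also shows that $\Pi(r\xi)$ leaves every compact set as $r\to1$.

Finally, suppose that $\Pi$ is injective on $B=\{|\xi-w|^2<k\rho(w)\}$. Then the horodisks $\gamma(B)$, $\gamma\in\Gamma$, are pairwise disjoint. Their Euclidean radii $k|\gamma'(\xi)|/(1+k|\gamma'(\xi)|)$ are therefore square summable, and \eqref{eq:xi} follows.

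Part (b) rests on the next lemma. It says that where $\PO$ decays at almost the maximal rate, loops of bounded length must be getting longer.

\begin{lemma}\label{lem:dich}
For every $R>0$ there is $\eta\in(0,1)$, independent of $\Omega$ and $q$, with the following property. Let $\partial$ denote the derivative along a hyperbolic unit vector at $w\in\D$, and let $\tau\in\Gamma\setminus\{\mathrm{id}\}$ satisfy $\dD(w,\tau(w))\le R$. Then
\[
\partial\log\PO(\Pi(\cdot),q)\ge-4+\eta\qquad\text{or}\qquad\partial j_\tau\ge1 .
\]
\end{lemma}

\begin{proof}
Suppose there are counterexamples $\Omega_n,\Pi_n,q_n,\tau_n$ for $\eta=1/n$. After composing $\Pi_n$ with an automorphism of $\D$, we may assume that $w=0$ and that $\partial$ is the derivative in the direction of $1$. By \eqref{eq:j} we may replace $\tau_n$ by a power, and so arrange that $R\le\dD(0,\tau_n(0))\le2R$. Along a subsequence, $\tau_n$ converges to an automorphism $\tau\ne\mathrm{id}$.

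Let $m_n$ be the probability measure on $\Pi_n^{-1}(q_n)$ with weights proportional to $(1-|a|^2)^2$. Then
\[
F_n(w):=\frac{P_{\Omega_n}(\Pi_n(w),q_n)}{P_{\Omega_n}(\Pi_n(0),q_n)}=\int\frac{(1-|w|^2)^2}{|1-\bar aw|^4}\,dm_n(a).
\]
By assumption, $\partial F_n(0)=4\int\operatorname{Re}a\,dm_n(a)\to-4$. So $m_n$ converges weakly to the unit mass at $-1$, and
\[
F_n(w)\to F(w):=\frac{(1-|w|^2)^2}{|1+w|^4}
\]
locally uniformly. From $F_n\circ\tau_n=F_n$ we get $F\circ\tau=F$. Thus $\tau$ preserves each horocycle at $-1$, so it is parabolic with fixed point $-1$. But then $\partial j_{\tau_n}(0)\to\partial j_\tau(0)=2$, contradicting $\partial j_{\tau_n}(0)<1$.
\end{proof}

(b) Put $\delta:=\eta/3$ and $j:=\log\sinh\iota$. Then $j\circ\Pi=\min_{\tau\ne\mathrm{id}}j_\tau$, so $j$ is $2$--Lipschitz. Consider a unit speed geodesic in $V$. At almost every time $j$ is differentiable along it, and its derivative then equals that of any $j_\tau$ attaining the minimum. We always have $(\log\PO(\cdot,q))'\ge-4$ and $j'\ge-2$. So either alternative of Lemma \ref{lem:dich} gives
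\begin{equation}\label{eq:diff}
\big(\log\PO(\cdot,q)+\delta j\big)'\ge-4+\delta\qquad\text{almost everywhere}.
\end{equation}
Given $z\in V$, take a shortest geodesic from $q$ to $z$, and let $x$ be its last point in the compact set $\partial V\cup\{q\}$. The part after $x$ lies in $V$. Integrating \eqref{eq:diff} over it yields
\[
\PO(z,q)\ge\PO(x,q)\Big(\frac{\sinh\iota(x)}{\sinh R}\Big)^{\delta}e^{-(4-\delta)\dO(z,q)} .
\]
The factor in front of the exponential has a positive minimum on $\partial V\cup\{q\}$. \qed

\subsection{Proof of Theorem \ref{thm:two}}

We begin with an estimate in the thick part. It uses Agmon's method of exponential weights \cite{Ag1}.

\begin{lemma}\label{lem:agmon}
For every hyperbolic Riemann surface $\Omega$, every $q\in\Omega$ and every $\eps>0$ there is $C$ such that
\[
\PO(z,q)\le Ce^{-\sqrt8\,\dO(z,q)}\qquad\text{whenever }\iota(z)\ge\eps .
\]
\end{lemma}

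\begin{proof}
Write $G=\GO(\cdot,q)$, $d=\dO(\cdot,q)$ and $s=\sqrt8$. All integrals are taken with respect to $dA_\Omega$. Let $\psi$ be Lipschitz with compact support in $\Omega\setminus\{q\}$. Testing $\Delta_\Omega G=8G$ with $\psi^2G$ gives
\[
8\int\psi^2G^2=\int|\nabla\psi|^2G^2-\int|\nabla(\psi G)|^2\le\int|\nabla\psi|^2G^2 .
\]
By \eqref{eq:GP} and Lemma \ref{lem:P}\,(b),\,(d), $G$ is square integrable on $\{d\ge1\}$. Cutting off between $d=k$ and $d=k+1$ and letting $k\to\infty$, we see that the inequality between the outer terms holds for every bounded Lipschitz function $\psi$ vanishing on $\{d\le1\}$.

For $N\ge2$ take $\psi=(d-1)e^{2s}$ on $\{1\le d\le2\}$ and $\psi=e^{s\min(d,N)}$ on $\{d\ge2\}$. Then $|\nabla\psi|^2\le8\psi^2$ almost everywhere on $\{2<d<N\}$, and $\nabla\psi=0$ almost everywhere on $\{d\ge N\}$. Hence
\[
8e^{2sN}\int_{\{d\ge N\}}G^2\le e^{4s}\int_{\{1\le d\le2\}}G^2 .
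\]
Now let $\iota(z)\ge\eps$. We may assume $d(z)\ge3$, and we take $N=d(z)-1$. The ball of radius $r=\min(1,\eps/2)$ about $z$ lies in $\{d\ge N\}$ and has area $\pi\sinh^2r$. On this ball $G\ge e^{-4}\PO(z,q)/12$. The lemma follows.
\end{proof}

(a) By \eqref{eq:range} only the lower bound is needed. Cover $\Omega$ by the upper half--plane $\mathbb H$ so that $w\mapsto w+1$ is a deck transformation and $\{\operatorname{Im}w>y_0\}$, with $y_0\ge1$, covers a punctured neighborhood of $p$ not containing $q$. Fix a lift $a$ of $q$, and let $w$ be a lift of $z$ with $y:=\operatorname{Im}w>y_0$.

At least $y$ integers $k$ satisfy $|\operatorname{Re}(w-a-k)|\le y$. For each of them,
\[
\cosh^2\mathrm d_{\mathbb H}(w,a+k)=\frac{|w-\bar a-k|^2}{4y\operatorname{Im}a}\le Cy .
\]
Hence $\PO(z,q)\ge1/(C^2y)$. No lift of $q$ lies above height $y_0$, so $e^{-2\dO(z,q)}\le y_0/y$. This proves (a).

(b) Let $T$ be a thin component with $\dO(T,q)\ge1$. Choose a point $x_i$ on each of its one or two boundary curves; then $\iota(x_i)=\eps_0$. Since these curves have length $\le1$, Lemma \ref{lem:P} and \eqref{eq:GP} show that
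\[
\GO(z,q)\le C_0e^8\sum_i\PO(x_i,q)\,\PO(z,x_i)
\]
on them. By Lemma \ref{lem:max} the inequality holds throughout $T$. We estimate $\PO(x_i,q)$ by Lemma \ref{lem:agmon} and $\PO(z,x_i)$ by Lemma \ref{lem:P}\,(b). With the triangle inequality this gives
\begin{equation}\label{eq:thin}
\PO(z,q)\,e^{2\dO(z,q)}\le Ce^{-(\sqrt8-2)\dO(T,q)}\qquad(z\in T),
\end{equation}
where $C$ does not depend on $T$.

The closure in $\hat\C$ of a thin component meets $\partial\Omega$ in at most one point, and that point is isolated. So for every $M$, some neighborhood of $p$ misses the finitely many thin components within distance $M$ of $q$. Lemma \ref{lem:agmon} and \eqref{eq:thin} now show that $\PO(z,q)e^{2\dO(z,q)}\to0$ as $z\to p$.

For the last assertion it suffices, by Lemma \ref{lem:agmon}, to find points with $\iota\ge\eps_0$ in every disk $D$ about $p$. Suppose there are none. Then a component $V$ of $D\cap\Omega$ lies in a single thin component, so $V$ has at most one boundary point in $D$. A disk minus a point is connected, and $p\notin V$. Hence $V=D\setminus\{p\}$ and $p$ is isolated, a contradiction. \qed

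\subsection{Intermediate exponents}

\begin{example}\label{exa}
Let $\Omega=\C\setminus\Z$. We claim that for every $s\in(2,4]$ there is a sequence $z_n\to\infty$ with
\[
\PO(z_n,q)\asymp e^{-s\,\dO(z_n,q)} .
\]
The map $z\mapsto e^{2\pi iz}$ is a covering of $\C\setminus\{0,1\}$ by $\Omega$, and the preimage $H\subset\Omega$ of the cusp at $0$ is simply connected. A component of $\Pi^{-1}(H)$ is therefore a horodisk, at $\xi$ say, on which $\Pi$ is injective. By Theorem \ref{thm:four}\,(a), estimate \eqref{eq:ray} holds along the curve $\Pi(r\xi)$, which tends to $\infty$. This settles $s=4$.

For $2<s<4$, the continuous function $\log\PO(\cdot,q)+s\,\dO(\cdot,q)$ tends to $-\infty$ along this curve. By Theorem \ref{thm:two}\,(a) it tends to $+\infty$ at each integer. Hence it has a zero $z_n$ in the connected set $\{|z|>n\}\cap\Omega$.
\end{example}

\section{Some questions}\label{sec:questions}

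Theorem \ref{thm:main} determines the error term completely. We have not, however, determined the best constant that can replace $\sqrt8$ in Theorem \ref{thm:two}\,(b) or in Lemma \ref{lem:agmon}.

In the lemma it cannot exceed $3$. For a large integer $L$ let
\[
\Omega=\C\setminus\big(\{0\}\cup\{e^{2kL}:k\in\Z\}\big),\qquad z_n=-e^{2nL},\qquad q=z_0 .
\]
Then $\iota(z_n)$ is constant. Comparison with the annuli $e^{2kL}<|z|<e^{(2k+2)L}$ and with $\C\setminus[0,\infty)$ shows that $d_n:=\dO(z_n,q)\le n(\log L+1)$, and that the circles $|z|=e^{(2k+1)L}$ have length at most $\pi^2/(2L)$.

A shortest geodesic from $q$ to $z_n$ crosses the circles with $0\le k<n$. Inserting $0,\dots,L-1$ turns around each of them produces $L^n$ pairwise nonhomotopic paths of length at most $d_n+n\pi^2/2$. Hence $\PO(z_n,q)\ge L^ne^{-2\pi^2n}e^{-4d_n}$. For any given $\eps>0$ this is at least $e^{-(3+\eps)d_n}$ once $L$ is large.

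\begin{problem}
Does Lemma \ref{lem:agmon} hold for plane domains with $3$ in place of $\sqrt8$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Ag1} S. Agmon, \emph{Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations}, Math. Notes 29, Princeton Univ. Press, 1982.

\bibitem{Ag2} S. Agmon, On positivity and decay of solutions of second order elliptic equations on Riemannian manifolds, in: \emph{Methods of Functional Analysis and Theory of Elliptic Equations}, Liguori, Naples, 1983, 19--52.

\bibitem{A38} L. V. Ahlfors, An extension of Schwarz's lemma, \emph{Trans. Amer. Math. Soc.} 43 (1938), 359--364.

\bibitem{A64} L. V. Ahlfors, Eine Bemerkung \"uber Fuchssche Gruppen, \emph{Math. Z.} 84 (1964), 244--245.

\bibitem{B} A. F. Beardon, \emph{The Geometry of Discrete Groups}, Springer, 1983.

\bibitem{BM} A. F. Beardon and D. Minda, The hyperbolic metric and geometric function theory, in: \emph{Quasiconformal Mappings and their Applications}, Narosa, 2007, 9--56.

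\bibitem{BP} R. Benedetti and C. Petronio, \emph{Lectures on Hyperbolic Geometry}, Springer, 1992.

\bibitem{BKR1} F. Bracci, D. Kraus and O. Roth, A new Schwarz--Pick lemma at the boundary and rigidity of holomorphic maps, arXiv:2003.02019.

\bibitem{BKR2} F. Bracci, D. Kraus and O. Roth, The strong form of the Ahlfors--Schwarz lemma at the boundary and a rigidity result for Liouville's equation, arXiv:2310.05521.

\bibitem{BK} D. M. Burns and S. G. Krantz, Rigidity of holomorphic mappings and a new Schwarz lemma at the boundary, \emph{J. Amer. Math. Soc.} 7 (1994), 661--676.

\bibitem{F} J. D. Fay, Fourier coefficients of the resolvent for a Fuchsian group, \emph{J. Reine Angew. Math.} 293/294 (1977), 143--203.

\bibitem{H} M. Heins, On a class of conformal metrics, \emph{Nagoya Math. J.} 21 (1962), 1--60.

\bibitem{W} S. A. Wolpert, Cusps and the family hyperbolic metric, \emph{Duke Math. J.} 138 (2007), 423--443.

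\end{thebibliography}

\end{document}
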